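# A short proof of the Riemannian Penrose inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the three-dimensional Riemannian Penrose inequality for outer-minimizing horizons with any number of components, including the case of equality. We construct no flow and prove no convergence to the Schwarzschild metric. Finitely many conformal changes produce a function whose Dirichlet energy is bounded above in terms of the mass. The Euclidean isoperimetric inequality bounds the same energy below in terms of the horizon area, and comparing the two bounds gives the sharp constant.

## 1. Introduction

An end of a Riemannian 3-manifold is *asymptotically flat* if it has coordinates in the complement of a ball of $\mathbb R^3$ in which
$$g_{ij}-\delta_{ij}=O_2(|x|^{-\alpha}),\qquad R_g=O(|x|^{-\beta}),\qquad \alpha>\tfrac12,\ \beta>3 .$$
Here $R_g$ is the scalar curvature, and $O_2$ includes the corresponding decay of two derivatives. The mass of the end is
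$$m=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}(g_{ij,i}-g_{ii,j})\nu^j ,\qquad S_r=\{|x|=r\}.$$

An *exterior* is a smooth, connected, complete Riemannian 3-manifold $(N,g)$ with nonempty compact boundary $\Sigma$ and exactly one end, which is asymptotically flat. The boundary may be disconnected. It is *outer-minimizing* if no surface enclosing it has smaller area. The *Schwarzschild exterior* of mass $m>0$ is $\{|x|\ge m/2\}$ with the metric $(1+m/2|x|)^4g_{\rm euc}$.

**Theorem (Bray [4]).** *Let $(N,g)$ be an exterior with $R_g\ge0$ and mass $m$. Suppose that its boundary $\Sigma$ is minimal and outer-minimizing, with total area $A$. Then*
$$m\ge\sqrt{A/16\pi}.$$
*Equality holds if and only if the region outside the outermost least-area enclosure $\Sigma^+$ of $\Sigma$ is a Schwarzschild exterior. In that case $\Sigma^+$ is the outermost horizon, and it has area $A$.*

For a complete manifold with several ends and an outer-minimizing horizon, apply this to the region between the horizon and the chosen end. This gives the main theorem of [4]. The converse in its equality statement is understood, as it must be, with $A$ equal to the area of the outermost horizon.

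### Previous proofs

Huisken and Ilmanen [8] proved the inequality by weak inverse mean curvature flow, with $A$ the area of one component of the outermost horizon. Agostiniani, Mantegazza, Mazzieri and Oronzio [1] treated connected horizons by nonlinear potential theory. Neither method gives the total area of a disconnected horizon.

To my knowledge, all proofs of the full theorem use Bray's conformal flow [4]. They have three parts.

1. A mass–capacity inequality, which makes the mass decrease.
2. The construction of an area-preserving flow as a limit of discrete approximations. This requires estimates for the horizons and their harmonic functions that are uniform in the step size.
3. The analysis of the flow as $t\to\infty$, after a reduction to harmonically flat ends. This requires control of the rescaled horizons and a stability version of the positive mass theorem.

Parts 2 and 3 account for most of the length. The simplest version I know is that of Bray and Lee [5], who keep part 2 and shorten part 3 using Lee's stability theorem [9]. The recent proofs in all dimensions by Bi and Zhu [3] and by OpenAI [13] have the same three parts.

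### What is new

We keep part 1 and Bray's discrete iteration, and replace parts 2 and 3 by two elementary estimates.

* **The area lost in the iteration is controlled by a telescoping sum of capacities** (§4). The increments of the capacitary potentials are orthogonal for the Dirichlet inner product. No uniform regularity and no limiting flow are needed.
* **The sharp constant comes from the Dirichlet energy of the conformal factor** (§§4–5). After time $T$ this energy is at most about $4\pi mT$. By the isoperimetric inequality it is at least about $\sqrt{\pi A}\,T$. We need no information on the shape, position or topology of the horizons.

The proof uses neither harmonically flat approximation nor the rigidity or stability of the positive mass theorem. No result of [4] is assumed. In particular, §3 proves the mass–capacity inequality and its equality case. The outside inputs are listed in §2.

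## 2. Standard tools

Unmarked gradients, norms and measures refer to $g$. The normal $\nu$ points toward infinity, and $H=\operatorname{div}\nu$.

### (A) The positive mass theorem

*Each end of a smooth, complete, asymptotically flat 3-manifold without boundary and with $R\ge0$ has nonnegative mass* [14, 15]. See [2, 10] for the decay conditions used here.

### (B) Linear theory and conformal changes

The following facts can be found in [2, 10, 14]. On a connected asymptotically flat manifold with compact or empty boundary, Lipschitz functions tending to $0$ at infinity satisfy the Sobolev inequality
$$\|f\|_6\le C\|\nabla f\|_2 .$$
Let $V$ be smooth and compactly supported, with $\|V\|_{3/2}$ small in terms of the Sobolev constant. Then $8\Delta f=Vf$ has a unique solution with prescribed constant boundary values and prescribed limits at the ends. It differs from each limit by $O_2(|x|^{-\alpha'})$ for every $\alpha'<1$. It is positive if the data are nonnegative and not all zero.

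For $u>0$, the metric $u^4g$ has area element $u^4dA$, and
$$R_{u^4g}=u^{-5}(R_gu-8\Delta u),\qquad H_{u^4g}=u^{-3}(Hu+4\partial_\nu u).\tag{1}$$
If $u$ and $v$ are $g$-harmonic, then $v/u$ is $u^4g$-harmonic. Its flux through a surface in that metric is $\int(u\,\partial_\nu v-v\,\partial_\nu u)\,dA$.

Suppose $u$ is harmonic near infinity, $u\to a>0$, and $\int_{S_r}\partial_\nu u=-4\pi b$. Then $u^4g$ is asymptotically flat in the coordinates $a^2x$, and
$$m(u^4g)=a^2m(g)+2ab.\tag{2}$$

The *potential* of an exterior is the harmonic function $p$ with $p=1$ on the boundary and $p\to0$ at infinity. Its *capacity* $c>0$ is defined by
$$4\pi c=\int|\nabla p|^2=-\int_{S_r}\partial_\nu p .$$

### (C) Least-area enclosures

Attach a collar $E_0=\Sigma\times(-1,0]$ to $N$, and extend $g$ smoothly to $M=E_0\cup N$. An *enclosure* is a set $F\supset E_0$ of finite perimeter in $M$ such that $F\cap N$ is bounded. For a positive continuous function $u$, put
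$$P_u(F)=\int_{\partial^*F}u^4\,dA,\qquad P=P_1 .$$
By smooth approximation, $\Sigma$ is outer-minimizing exactly when $P(F)\ge P(E_0)$ for all enclosures $F$. We use the compactness theorem for sets of finite perimeter, the lower semicontinuity of $P_u$, and the inequality
$$P_u(E\cup F)+P_u(E\cap F)\le P_u(E)+P_u(F);\tag{3}$$
see [11]. We also use the classical solution of the least-area problem with a barrier.

> *Let $E$ be a closed enclosure with smooth boundary. Suppose that $u^4g$ is smooth and asymptotically flat on $\overline{M\setminus E}$, and that $\partial E$ has $H\le0$ in this metric. Then $P_u$ has a largest minimizer among enclosures containing $E$. This minimizer has connected complement, and its boundary is smooth and minimal for $u^4g$.*

We recall why this holds. Large coordinate spheres are strictly mean convex, so they confine the minimization to a bounded set. Minimizers therefore exist, and by (3) one of greatest volume contains all the others. Filling a bounded component of its complement would reduce area, so there is no such component.

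Its boundary is $C^{1,1}$, and is smooth and minimal away from $\partial E$ [8, Theorem 1.3]. Almost everywhere on the contact set, its mean curvature equals that of $\partial E$, so it is nonpositive. Outward variations show that it is nonnegative. Hence $H=0$ almost everywhere, and the boundary is smooth.

## 3. Mass and capacity

The following result is due to Bray [4], building on the doubling argument of Bunting and Masood-ul-Alam [6]. Our smoothing is a variant of those in [4, 12]. For the equality case we perturb the metric, in the manner of Schoen and Yau [14]. See [7] for another variational approach to rigidity.

**Proposition 1.** *An exterior with $R_g\ge0$ and minimal boundary satisfies $c\le m$. If $c=m$, it is a Schwarzschild exterior.*

**Proof.** Let $D$ be the double of $N$ along $\Sigma$, with the doubled metric $g$. Let $w=1-p/2$ on the first copy of $N$ and $w=p/2$ on the second. Then $w$ is $C^1$ and weakly harmonic on $D$, with limits $1$ and $0$ at the two ends.

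Fix a smooth symmetric 2-tensor $h$ with compact support in $D\setminus\Sigma$. Put $g_s=g+sh$ and
$$J(s)=\int_D\Big(8|\nabla w|^2_{g_s}+(R_{g_s}-R_g)w^2\Big)\,dv_{g_s}.$$
Thus $J(0)=16\pi c$. We will show that, for small $|s|$,
$$J(s)\le16\pi m+Cs^2.\tag{4}$$
Taking $s=0$ gives $c\le m$.

*Step 1: smoothing.* In normal coordinates near $\Sigma$, we have $g=dt^2+\gamma_{|t|}$. Fix a smooth function $\sigma\ge0$ with $\sigma(t)=|t|$ for $|t|\ge1$, and let $\rho(t)=\delta\sigma(t/\delta)$ for small $\delta>0$. Replacing $\gamma_{|t|}$ by $\gamma_{\rho(t)}$ turns $g_s$ into a smooth metric $\hat g$ on $D$. On $\{|t|\le\delta\}$,
$$R_{\hat g}=2K-(\rho')^2\big(2\dot H+H^2+|\mathrm{II}|^2\big)-2\rho''H .$$
Here $K$, $\mathrm{II}$ and $H$ are the Gauss curvature, second fundamental form and mean curvature of the surface at distance $\rho(t)$ from $\Sigma$ in $N$. The dot denotes the derivative with respect to distance.

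Since $\Sigma$ is minimal, $H=O(\delta)$. Also $\rho'=O(1)$ and $\rho''=O(1/\delta)$. So $R_{\hat g}$ is bounded independently of $\delta$.

Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ on $\{|t|\le\delta\}$ and supported in $\{|t|\le2\delta\}$. Set
$$V=R_{\hat g}-(1-\chi)R_g .$$
Then $V\le R_{\hat g}$. The function $V$ is smooth, uniformly bounded, supported in a fixed compact set, and equal to $R_{g_s}-R_g$ outside $\{|t|\le2\delta\}$. With $\theta=|s|+\delta^{2/3}$, it follows that
$$\|\hat g-g\|_\infty+\|V\|_{3/2}+\|V\|_{6/5}\le C\theta.\tag{5}$$

*Step 2: proof of (4).* For small $\theta$, solve $8\Delta_{\hat g}f=Vf$ with limit $1$ at the first end and limit $\eta>0$ at the second. By (1), the complete asymptotically flat metric $f^4\hat g$ has nonnegative scalar curvature. Thus (A) and (2) give
$$\int_{S_r}\partial_\nu f\le2\pi m$$
in the first end. Since $f$ depends affinely on $\eta$, this also holds for $\eta=0$. For that solution, integration by parts gives
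$$Q(f):=\int_D\big(8|\nabla f|_{\hat g}^2+Vf^2\big)\,dv_{\hat g}=8\int_{S_r}\partial_\nu f\le16\pi m .$$

Write $f=w+\xi$, so that $\xi\to0$ at both ends and $\int_D\langle\nabla w,\nabla\xi\rangle\,dv_g=0$. Let $Q(\cdot,\cdot)$ be the bilinear form of $Q$. For small $\theta$, (5) and the Hölder and Sobolev inequalities give
$$|Q(w,\xi)|\le C\theta\|\nabla\xi\|_2,\qquad Q(\xi)\ge\|\nabla\xi\|_2^2 .$$
Hence
$$Q(w)=Q(f)-2Q(w,\xi)-Q(\xi)\le16\pi m+C^2\theta^2 .$$
As $\delta\to0$ we have $Q(w)\to J(s)$, which proves (4).

*Step 3: equality.* If $c=m$, then (4) forces $J'(0)=0$ for every $h$. For a positive harmonic function $w$,
$$w^2\operatorname{Ric}_{w^4g}=w^2\operatorname{Ric}_g-2w\nabla^2w+6\,dw\otimes dw-2|\nabla w|^2g.\tag{6}$$
The linearization of scalar curvature is $-\Delta\operatorname{tr}h+\operatorname{div}\operatorname{div}h-\langle\operatorname{Ric},h\rangle$. Therefore
$$\begin{aligned}J'(0)&=\int_D\big\langle-8\,dw\otimes dw+4|\nabla w|^2g-\Delta(w^2)g+\nabla^2(w^2)-w^2\operatorname{Ric}_g,\ h\big\rangle\\&=-\int_Dw^2\langle\operatorname{Ric}_{w^4g},h\rangle .\end{aligned}$$
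So $w^4g$ is Ricci-flat on both halves of $D$. In other words, the two metrics
$$\tilde g=(1-p/2)^4g\qquad\text{and}\qquad G^4\tilde g,\quad\text{where } G=\frac p{2-p},$$
are Ricci-flat on $N$. The function $G$ is $\tilde g$-harmonic, equals $1$ on $\Sigma$, and tends to $0$.

For the rest of the proof, take derivatives with respect to $\tilde g$. Formula (6), applied to $\tilde g$ and $G$, gives
$$G\nabla^2G=3\,dG\otimes dG-|\nabla G|^2\tilde g .$$
It follows that $d(G^{-4}|\nabla G|^2)=0$, so $G^{-4}|\nabla G|^2=r_0^{-2}$ for a constant $r_0>0$. The proper function $r=r_0/G$ then satisfies
$$|\nabla r|=1,\qquad \nabla^2(r^2/2)=\tilde g .$$
Its gradient flow identifies $(N,\tilde g)$ with $([r_0,\infty)\times\Sigma,\ dr^2+r^2\gamma)$ for a fixed metric $\gamma$.

Since $\tilde g$ is Ricci-flat, $\gamma$ has curvature $1$. Since $N$ is connected and its end is orientable, $(\Sigma,\gamma)$ is the unit sphere. Thus
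$$g=(1+G)^4\tilde g=(1+r_0/r)^4g_{\rm euc}\qquad\text{on }\{r\ge r_0\}.\qquad\blacksquare$$

## 4. A finite iteration

**Proposition 2.** *Assume the hypotheses of the Theorem, and let $A'<A$, $m'>m$ and $T>0$. There is a Lipschitz function $u:M\to[e^{-T},1]$, equal to $1$ on $E_0$ and tending to $e^{-T}$ at infinity, such that*
$$\int|\nabla u|^2\le4\pi m'T\qquad\text{and}\qquad P_u(F)\ge A'\ \text{ for every enclosure }F.\tag{7}$$

We first record a trace inequality whose constant does not depend on the shape of the surface.

**Lemma 3.** *Let $e^{-T}\le u\le1$, and let $E$ be a closed enclosure with smooth boundary that minimizes $P_u$. Every Lipschitz function $f\ge0$ on $N$ tending to $0$ at infinity satisfies*
$$\|f\|_{L^4(\partial E)}\le Ce^T\|\nabla f\|_{L^2(N)},$$
*where $C$ depends only on $(N,g)$.*

**Proof.** Comparing $E$ with $E\cup\{f\ge t\}$ gives, for almost every $t>0$,
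$$e^{-4T}\operatorname{Area}(\partial E\cap\{f>t\})\le\operatorname{Area}\{f=t\}.$$
Multiply by $4t^3$ and integrate. The coarea formula and the Hölder and Sobolev inequalities give
$$e^{-4T}\int_{\partial E}f^4\le4\int_Nf^3|\nabla f|\le4\|f\|_6^3\|\nabla f\|_2\le C\|\nabla f\|_2^4.\qquad\blacksquare$$

**Proof of Proposition 2.** Fix a large integer $n$, and put
$$q=e^{-T/n},\qquad\varepsilon=1-q\le T/n .$$

*Step 1: the iteration.* This is the discrete scheme of [4, §4]. We construct closed enclosures $E_0\subset E_1\subset\dots\subset E_n$ with smooth boundaries $\Sigma_k$ and exteriors $N_k=\overline{M\setminus E_k}$.

Let $p_k$ and $c_k$ be the potential and capacity of $N_k$ in the *original* metric $g$, with $p_k$ extended by $1$ on $E_k$. Define
$$u_k=q^k+\varepsilon\sum_{j<k}q^jp_j .$$
Then $u_0=1$, $q^k\le u_k\le1$, and
$$u_{k+1}=u_k-\varepsilon q^k(1-p_k).\tag{8}$$
Both $u_k$ and $u_{k+1}$ are smooth and harmonic on $N_k$.

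Suppose that $E_0,\dots,E_k$ have been constructed, and that

> $(*_k)$ $\ \Sigma_k$ is minimal in $(N_k,u_k^4g)$, and $E_k$ minimizes $P_{u_k}$ among all enclosures.

For $k=0$ this is our hypothesis. By (8), $u_{k+1}\le u_k$, with equality on $E_k$. So (1) shows that $\Sigma_k$ has $H\le0$ in $(N_k,u_{k+1}^4g)$. Use (C) to choose $E_{k+1}$ minimizing $P_{u_{k+1}}$ among enclosures containing $E_k$.

For any enclosure $F$, the equality $u_{k+1}=u_k$ on $E_k$, together with (3) and $(*_k)$, gives
$$P_{u_{k+1}}(F)\ge P_{u_{k+1}}(F\cup E_k)+P_{u_k}(F\cap E_k)-P_{u_k}(E_k)\ge P_{u_{k+1}}(E_{k+1}).$$
Thus $(*_{k+1})$ holds. We will take $u=u_n$.

For $j\le k$, the function $p_k$ equals $1$ on $\Sigma_j$. Integration by parts on $N_j$ therefore gives
$$\int\langle\nabla p_j,\nabla p_k\rangle=4\pi c_j\qquad(j\le k).\tag{9}$$
Both estimates in (7) will come from this identity.

*Step 2: mass.* Put $b_k=\varepsilon\sum_{j<k}q^jc_j$. The exterior $(N_k,u_k^4g)$ has nonnegative scalar curvature and minimal boundary. Its potential is $1-q^k(1-p_k)/u_k$. By (B), its mass and capacity are
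$$m_k=q^{2k}m+2q^kb_k,\qquad\kappa_k=q^{2k}c_k+q^kb_k .$$
Proposition 1 gives $0<\kappa_k\le m_k$. In particular $m=m_0>0$. Since $b_{k+1}=b_k+\varepsilon q^kc_k$ and $q+\varepsilon=1$,
$$m_{k+1}=q^2m_k+2q\varepsilon\kappa_k\le(1-\varepsilon^2)m_k .$$
Hence $\kappa_k\le m_k\le m$, and so
$$2q^kb_k\le m,\qquad q^{2k}c_k\le m\qquad(0\le k\le n).\tag{10}$$

*Step 3: energy.* By (9) and (10),
$$\int|\nabla u_n|^2=4\pi\varepsilon^2\sum_{j,k<n}q^{j+k}c_{\min(j,k)}\le8\pi\varepsilon\sum_{k<n}q^kb_{k+1}\le\frac{4\pi mn\varepsilon}{q}\le4\pi mTe^{T/n}.$$
This is at most $4\pi m'T$ when $n$ is large.

*Step 4: area.* Let $A_k=P_{u_k}(E_k)$, so that $A_0=A$. Let $f_k=p_{k+1}-p_k$, which is nonnegative by the maximum principle. By (9),
$$\|\nabla f_k\|_2^2=4\pi(c_{k+1}-c_k).$$
On $\Sigma_{k+1}$ we have $f_k=1-p_k$, so (8) reads $u_k=u_{k+1}+\varepsilon q^kf_k$ there. Now use $(*_k)$, the triangle inequality in $L^4$, and Lemma 3 for $E_{k+1}$:
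$$A_k^{1/4}\le\|u_k\|_{L^4(\Sigma_{k+1})}\le A_{k+1}^{1/4}+\varepsilon\|f_k\|_{L^4(\Sigma_{k+1})}\le A_{k+1}^{1/4}+Ce^T\varepsilon\sqrt{c_{k+1}-c_k}.$$
Sum over $k<n$. The Cauchy–Schwarz inequality and (10) give
$$A^{1/4}-A_n^{1/4}\le Ce^T\varepsilon\sqrt{nc_n}\le CTe^{2T}\sqrt{m/n}.$$
So $A_n\ge A'$ when $n$ is large. By $(*_n)$, every enclosure $F$ satisfies $P_{u_n}(F)\ge A_n$. $\blacksquare$

## 5. The isoperimetric argument

The next statement uses no curvature assumption.

**Proposition 4.** *Let $(N,g)$ be an exterior, and let $A',m'>0$. Suppose that for every $T>0$ there is a Lipschitz function $u:M\to[e^{-T},1]$, equal to $1$ on $E_0$ and tending to $e^{-T}$ at infinity, that satisfies (7). Then $m'\ge\sqrt{A'/16\pi}$.*

**Proof.** Fix $0<\lambda<6\sqrt\pi$. There is a constant $P_*$ such that every enclosure with $P(F)\ge P_*$ satisfies
$$P(F)^{3/2}\ge\lambda\big(1+\operatorname{Vol}(F\cap N)\big).\tag{11}$$
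To see this, choose $\lambda'\in(\lambda,6\sqrt\pi)$. Apply the Euclidean isoperimetric inequality $\operatorname{Area}^{3/2}\ge6\sqrt\pi\operatorname{Vol}$ to the subset $\{|x|\le r\}\cup(F\cap\{|x|>r\})$ of $\mathbb R^3$. If $r$ is fixed large enough, then $g$ is so close to $g_{\rm euc}$ on $\{|x|\ge r\}$ that
$$(P(F)+C_r)^{3/2}\ge\lambda'\big(\operatorname{Vol}(F\cap N)-C_r\big),$$
with $C_r$ independent of $F$. This implies (11) when $P(F)$ is large.

Choose $\tau_0\in(0,1)$, independent of $T$, with $A'\tau_0^{-4}\ge P_*$. Take $T$ so large that $\tau_1:=2e^{-T}<\tau_0$. For $\tau_1\le\tau\le1$, put
$$F_\tau=\{u\ge\tau\},\qquad W(\tau)=1+\operatorname{Vol}(F_\tau\cap N).$$
For almost every $\tau\in(\tau_1,\tau_0)$, the set $F_\tau$ is an enclosure with $u=\tau$ on its boundary. So (7) gives $P(F_\tau)\ge A'\tau^{-4}\ge P_*$. Combining this with (11),
$$P(F_\tau)=P(F_\tau)^{1/4}\,P(F_\tau)^{3/4}\ge\frac{(A')^{1/4}}{\tau}\sqrt{\lambda W(\tau)} .$$
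Divide by $\sqrt{W(\tau)}$ and integrate. With $\Omega=F_{\tau_1}\cap N$, the coarea formula and the Cauchy–Schwarz inequality give
$$(A')^{1/4}\sqrt\lambda\,\log\frac{\tau_0}{\tau_1}\le\int_\Omega\frac{|\nabla u|}{\sqrt{W(u)}}\le(4\pi m'T)^{1/2}\left(\int_\Omega\frac1{W(u)}\right)^{1/2}.\tag{12}$$

The decreasing rearrangement $u^*$ of $u|_\Omega$ satisfies $W(u^*(v))\ge1+v$ for $0<v<\operatorname{Vol}\Omega$. Hence
$$\int_\Omega\frac1{W(u)}\le\int_0^{\operatorname{Vol}\Omega}\frac{dv}{1+v}=\log(1+\operatorname{Vol}\Omega).$$
On $\Omega$ we have $u-e^{-T}\ge e^{-T}$. So the Sobolev inequality and (7) give
$$e^{-6T}\operatorname{Vol}\Omega\le\|u-e^{-T}\|_{L^6(N)}^6\le CT^3,$$
with $C$ independent of $T$. Thus $\log(1+\operatorname{Vol}\Omega)\le6T+O(\log T)$. Squaring (12), we obtain
$$\lambda\sqrt{A'}\,\big(T-O(1)\big)^2\le4\pi m'T\,\big(6T+O(\log T)\big).$$
Divide by $T^2$ and let $T\to\infty$. Then let $\lambda\to6\sqrt\pi$. The result is $\sqrt{A'}\le4\sqrt\pi\,m'$. $\blacksquare$

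**Proof of the inequality in the Theorem.** Propositions 2 and 4 give $m'\ge\sqrt{A'/16\pi}$ whenever $m'>m$ and $0<A'<A$. Let $m'\to m$ and $A'\to A$. $\blacksquare$

## 6. The case of equality

By (C), there is a largest enclosure minimizing $P$. Its boundary $\Sigma^+$ is smooth, minimal and outer-minimizing, and has area $A$.

If the region outside $\Sigma^+$ is a Schwarzschild exterior, then $A=16\pi m^2$. Moreover, the spheres $\{|x|=r\}$ with $r>m/2$ are strictly mean convex. By the maximum principle, no other closed minimal surface encloses $\Sigma^+$, so $\Sigma^+$ is the outermost horizon.

Conversely, suppose that $A=16\pi m^2$. Replace $\Sigma$ by $\Sigma^+$, so that $E_0$ is now the *only* minimizer of $P$. Let $p$ and $c$ be its potential and capacity. By Proposition 1, it suffices to show that $c\ge m$.

Perform one step of the iteration with a small step size $\varepsilon$. That is, put $u=1-\varepsilon(1-p)$, let $E^\varepsilon$ be the minimizer of $P_u$ given by (C), and let $A^\varepsilon=P_u(E^\varepsilon)$. The region outside $E^\varepsilon$, with the metric $u^4g$, satisfies the hypotheses of the Theorem. The inequality just proved and (2) give
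$$\sqrt{A^\varepsilon/16\pi}\le(1-\varepsilon)^2m+2\varepsilon(1-\varepsilon)c=m-2\varepsilon(m-c)+O(\varepsilon^2).\tag{13}$$

We claim that $A^\varepsilon\ge A-o(\varepsilon)$. First,
$$(1-\varepsilon)^4A\le(1-\varepsilon)^4P(E^\varepsilon)\le A^\varepsilon\le P_u(E_0)=A,$$
so $P(E^\varepsilon)\to A$. Coordinate spheres beyond a fixed radius are strictly mean convex in $u^4g$ for all small $\varepsilon$, so the sets $E^\varepsilon\cap N$ lie in a fixed bounded set. By compactness and the uniqueness of the minimizer, $E^\varepsilon\to E_0$ in $L^1$.

Lower semicontinuity of the perimeter with weight $p$ now gives
$$\liminf_{\varepsilon\to0}\int_{\partial E^\varepsilon}p\ \ge\int_\Sigma p=A .$$
Since $p\le1$ and $P(E^\varepsilon)\to A$, it follows that $\int_{\partial E^\varepsilon}(1-p)\to0$. As $u^4\ge1-4\varepsilon(1-p)$,
$$A^\varepsilon\ge P(E^\varepsilon)-4\varepsilon\int_{\partial E^\varepsilon}(1-p)\ge A-o(\varepsilon),$$
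which proves the claim.

The left side of (13) is therefore at least $m-o(\varepsilon)$, and so $c\ge m$. By Proposition 1, the region outside $\Sigma^+$ is a Schwarzschild exterior. This completes the proof of the Theorem. $\blacksquare$
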